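\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\xl}{\xleftarrow}
\newcommand{\bd}{\partial}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\IC}{\mc I_{\bar p}\mc C^*}
\newcommand{\IS}{\mc I^{\bar q}\mc S^*}
\newcommand{\sh}[2]{#1\langle #2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Intersection homology duality via a sheaf-theoretic cap product}
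\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Friedman and McClure proved that, on a compact oriented stratified pseudomanifold, the cap product with the fundamental class agrees with the duality isomorphism of sheaf-theoretic intersection homology. We give a short proof of their theorem by realizing the cap product itself as a morphism in the derived category of sheaves. The argument uses neither Verdier duality nor cup products, and it yields Poincar\'e duality rather than assuming it. It also extends the theorem from fields to Dedekind domains when the space is locally torsion free.
\end{abstract}

\section{Introduction}

There are two familiar routes to Poincar\'e duality for a closed manifold oriented over a field $F$. One is to cap with the fundamental class $\Gamma$. The other is to observe that the sheaves of singular cochains and of singular chains both resolve the constant sheaf, and then to take hypercohomology. One expects the two routes to give the same isomorphism. This needs proof, because the cap product is defined on global chains and does not visibly come from a map of sheaves.

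Both routes remain open on a stratified pseudomanifold $X$ if ordinary homology is replaced by the intersection homology of Goresky and MacPherson \cite{GM1,GM2}. Let $\bar p$ and $\bar q=D\bar p$ be complementary perversities. The cap product for singular intersection chains was constructed in \cite{FM13}. On the sheaf side, the complex $\IC$ of intersection cochains and the complex $\IS$ of intersection chains both satisfy the axioms for the Deligne sheaf of perversity $\bar q$. Hence there is exactly one morphism
$$\OO:\IC\to\IS$$
in the derived category $D(X)$ that sends the cocycle $1$ to the local orientation class at every nonsingular point. The main theorem of Friedman and McClure's paper \cite{FM} says that the two routes agree.

\begin{theorem}[{\cite[Theorem 6.1]{FM}}]\label{T: main}
Let $F$ be a field, $X$ a compact $F$-oriented stratified pseudomanifold of dimension $n$ with fundamental class $\Gamma$, and $\bar p$ any perversity. Put $\bar q=D\bar p$, and let $\sigma$ and $\sigma'$ be the maps given by sheafification. Then for every $i$ the square
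$$
\begin{CD}
I_{\bar p}H^i(X;F) @>{(-1)^{in}\,\cdot\,\cap\Gamma}>> I^{\bar q}H_{n-i}(X;F)\\
@V{\sigma}VV @VV{\sigma'}V\\
\HH^i(X;\IC) @>{\OO}>> \HH^i(X;\IS)
\end{CD}
$$
commutes, and all four of its maps are isomorphisms.
\end{theorem}

The proof in \cite{FM}, which is the only one we know of, is indirect. It sheafifies the cup product, passes through two models of the Verdier dual and a sheaf of double duals, and checks a diagram with eight regions. It then adjusts an undetermined constant and treats non-normal spaces by normalization. It also takes as input that $\cap\Gamma$ is an isomorphism.

Our purpose is to give a direct proof, which needs none of these steps. The cap product is defined by the zig-zag
\begin{equation}\label{E: cap}
I^{\bar 0}S_*(X)\xr{\ \Delta\ }I^QS_*(X\times X)\xl{\ \times\ }I^{\bar q}S_*(X)\otimes I^{\bar p}S_*(X)\xr{1\otimes\alpha}I^{\bar q}S_*(X),
\end{equation}
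in which $\Delta$ is the diagonal and the cross product $\times$ is a quasi-isomorphism. The obstacle to sheafifying it is that a cochain $\alpha$ on an open set $U$ can act only on chains that lie in $U$. So for each $U$ we form sheaves from the chains in $U$, and we regard $\alpha$ as a map from such a sheaf to a fixed injective resolution $\mc J$ of the chain sheaf. Applying $\Hom^*(-,\mc J)$ turns the covariant dependence on $U$ into a presheaf, and it preserves quasi-isomorphisms. In this way \eqref{E: cap}, followed by evaluation on a fundamental cycle, becomes a zig-zag of presheaves and hence a morphism in $D(X)$. On $X$ this morphism is the signed cap product. On the nonsingular part it sends $1$ to the orientation, so it is $\OO$.

\paragraph{Outline.} Section \ref{S: background} states the results we quote, none of which comes from \cite{FM}. Section \ref{S: sheaves} shows that $\sigma$ is an isomorphism and that $\OO$ is well defined. Section \ref{S: cap} contains the construction just described, which is the new part of the argument. Section \ref{S: duality} deduces Theorem \ref{T: main}. We do not revisit the other comparisons in \cite{FM}, which concern products and Verdier duals.

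\paragraph{A note about coefficients.} The double duals in \cite{FM} require a field. The authors expected their theorem to hold over a Dedekind domain for locally torsion free spaces, and suggested that this might call for a sheafified cap product. Theorem \ref{T: Dedekind} confirms this expectation.

\paragraph{Other work.} The idea of sheafifying a zig-zag is borrowed from the treatment of the cup product in \cite[Section 5]{FM}, where all terms are already presheaves. The two propositions of Section \ref{S: sheaves} also appear in \cite[Section 4.4]{FM}. For the second we use the same local computation. For the first we replace the analysis of conjunctivity and flabbiness by a Mayer--Vietoris argument. This is in the spirit of Petersen's treatment of ordinary cochains \cite{Pe}, and it adapts the classical use of Zorn's lemma for flabby sheaves.

For ordinary homology, sheaf-theoretic cap products are treated by Bredon \cite[Chapter V]{Br}. Comparisons with the singular cap product were made by Sklyarenko (see \cite[Remark 1.2]{FM}) and by Hanamura \cite{Ha}, who works with duals of compactly supported cochains. Chataur, Saralegi-Aranguren, and Tanr\'e \cite{CST} relate Verdier duality to the cap product of blown-up intersection cochains. That is a different cochain model, whose cap product is given by a chain-level formula.

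\section{Conventions and background}\label{S: background}

Throughout, $X$ is a compact $n$-dimensional stratified topological pseudomanifold with skeleta $X^k$. Strata of codimension one are allowed. We put $U_k=X-X^{n-k}$, so that $U_1$ is the nonsingular part, and we fix an $F$-orientation of $U_1$. A perversity is any integer-valued function on the singular strata, extended by $0$ to the regular strata. We fix $\bar p$, and for singular $Z$ we set $\bar q(Z)=\codim(Z)-2-\bar p(Z)$. Coefficients are in $F$ until Theorem \ref{T: Dedekind}.

\paragraph{Signs.} These agree with \cite{FM}. Chains of dimension $k$ have cohomological degree $-k$. The differential of a complex $\Hom^*(A,B)$ is $df=d\circ f-(-1)^{|f|}f\circ d$, and this includes the case of cochains. The shift $A[-n]$ has $A^{i-n}$ in degree $i$ and has differential $(-1)^nd$.

\subsection{Intersection chains and the cap product}

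For open $U\subset X$, let $I^{\bar p}S_*(U)$ be the non-GM singular intersection chain complex \cite[Chapter 6]{Book}, and let $I_{\bar p}S^*(U)=\Hom^*(I^{\bar p}S_*(U),F)$. The complex $I^{\bar p}S_*(U)$ consists of those chains of $I^{\bar p}S_*(X)$ whose simplices lie in $U$. So, as a function of $U$, it commutes with finite intersections and with directed unions. If $U\subset U_1$, it is the ordinary singular complex $S_*(U)$. We use the following standard facts.

\begin{description}
\item[(B1) Excision.] For any perversity and any open sets $V$ and $W$, the inclusion of $I^{\bar p}S_*(V)+I^{\bar p}S_*(W)$ in $I^{\bar p}S_*(V\cup W)$ is a quasi-isomorphism. Equivalently, so is $I^{\bar p}S_*(V,V\cap W)\to I^{\bar p}S_*(V\cup W,W)$. See \cite[Sections 6.3 and 6.5]{Book}.

\item[(B2) Cone formula.] Let $N\cong\mathbb R^{n-k}\times cL$ be a distinguished neighborhood of a point of a singular stratum $Z$. Then $I^{\bar p}H_i(N)=0$ for $i>\bar q(Z)$, and for $i\leq\bar q(Z)$ the inclusions induce isomorphisms $I^{\bar p}H_i(L)\cong I^{\bar p}H_i(N-Z)\cong I^{\bar p}H_i(N)$. See \cite[Theorem 6.2.13 and Corollary 6.3.8]{Book}.

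\item[(B3) K\"unneth theorem.] Let $Q(Z\times Z')$ be $\bar q(Z)+\bar p(Z')+2$ if both strata are singular, and $\bar q(Z)+\bar p(Z')$ otherwise. For every open $U$, the cross product
$$\times:I^{\bar q}S_*(U)\otimes I^{\bar p}S_*(U)\to I^QS_*(U\times U)$$
is a quasi-isomorphism, and the diagonal induces a chain map $\Delta:I^{\bar 0}S_*(U)\to I^QS_*(U\times U)$. See \cite[Theorem 3.1 and Proposition 4.2]{FM13}.

\item[(B4) Fundamental class.] There is a class $\Gamma\in I^{\bar 0}H_n(X)$ whose image in $I^{\bar 0}H_n(X,X-x)\cong H_n(U_1,U_1-x)$ is the local orientation class for every $x\in U_1$. See \cite[Theorem 8.1.18]{Book}.
\end{description}

Fix a cycle $\gamma$ representing $\Gamma$. For a cochain $\alpha$, write
$$(1\otimes\alpha)(y\otimes y')=(-1)^{|\alpha||y|}\alpha(y')\,y.$$
With our signs, $d(1\otimes\alpha)=1\otimes d\alpha$. By (B3), there is a cycle $z\in I^{\bar q}S_*(X)\otimes I^{\bar p}S_*(X)$ such that $\times(z)$ is homologous to $\Delta\gamma$. The cap product of a cocycle $\alpha\in I_{\bar p}S^*(X)$ with $\Gamma$ is by definition \cite[Section 4.3]{FM13}
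\begin{equation}\label{E: capdef}
[\alpha]\cap\Gamma=[(1\otimes\alpha)z].
\end{equation}

\subsection{Hypercohomology}

All of our sheaf complexes have cohomology bounded below. Each therefore has an \emph{injective resolution}, that is, a quasi-isomorphism to a bounded below complex $\mc J$ of injective sheaves, and its hypercohomology on $U$ is $H^*(\mc J(U))$. For such a $\mc J$, the functor $\Hom^*(-,\mc J)$ preserves quasi-isomorphisms between arbitrary complexes \cite[Corollary 10.4.7]{We}.

If $A$ is a complex of presheaves with sheafification $\mc A$, then sheafifying and resolving give a map
$$\sigma:H^*(A(U))\to\HH^*(U;\mc A).$$
It is natural in $A$ and in $U$, and it is the identity when $A$ is a bounded below complex of injective sheaves.\footnote{In \cite{FM} the hypercohomology groups of Theorem \ref{T: main} are further identified, by the canonical map, with the cohomology of global sections. We will not need this identification.}

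\section{The sheaves of chains and cochains}\label{S: sheaves}

\subsection{The Deligne sheaf axioms}

We say that a sheaf complex $\mc A$ \emph{satisfies the axioms} (for $\bar q$) if the following hold.
\begin{enumerate}
\item[(a)] The cohomology sheaves $\mc H^i(\mc A)$ vanish for $i<0$. Over $U_1$ they also vanish for $i>0$, and $\mc H^0(\mc A)|_{U_1}$ is constant with stalk $F$.
\item[(b)] If $x$ lies in a singular stratum $Z$, then $H^i(\mc A_x)=0$ for $i>\bar q(Z)$.
\item[(c)] For such $x$ and for $i\leq\bar q(Z)$, the restriction $\varinjlim\HH^i(N;\mc A)\to\varinjlim\HH^i(N-Z;\mc A)$ is an isomorphism. Here $N$ runs over the distinguished neighborhoods of $x$.
\end{enumerate}

The next lemma is due to Goresky and MacPherson \cite[Section 3.5]{GM2}; see \cite{F10} for general perversities. We recall its proof.

\begin{lemma}\label{L: unique}
If $\mc A$ and $\mc B$ satisfy the axioms, then restriction gives a bijection
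$$\Mor_{D(X)}(\mc A,\mc B)\to\Hom\big(\mc H^0(\mc A)|_{U_1},\mc H^0(\mc B)|_{U_1}\big),$$
under which isomorphisms correspond to isomorphisms.
\end{lemma}

\begin{proof}
Let $j:U_k\to U_{k+1}$ be the inclusion, and let $h$ be the inclusion of its closed complement. This complement is the topological disjoint union of the strata $Z$ of codimension $k$. On $U_{k+1}$ there is a distinguished triangle $h_*h^!\mc B\to\mc B\to Rj_*j^*\mc B$. By (b) and (c), the cohomology of $h^!\mc B$ over $Z$ lies in degrees $\geq\bar q(Z)+2$, while that of $h^*\mc A$ lies in degrees $\leq\bar q(Z)$. So $\Mor(h^*\mc A,h^!\mc B[m])=0$ for $m=0,1$, and restriction of morphisms from $U_{k+1}$ to $U_k$ is bijective. Over $U_1$, both complexes are isomorphic to sheaves in degree $0$. This proves the first claim. For the second, extend the inverse from $U_1$ to $X$ and apply uniqueness to the two composites.
\end{proof}

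\subsection{The sheaf of intersection chains}

Let $\mc S$ be the sheafification of $W\mapsto I^{\bar q}S_*(X,X-\overline W)$, and put $\IS=\mc S[-n]$. A chain on $X$ gives a global section of $\mc S$, and this defines $\sigma'$. Over $U_1$, the sheaf $\mc H^0(\IS)$ is the orientation sheaf, which the orientation trivializes. The last result we quote is due to Friedman.

\begin{description}
\item[(B5) The chain sheaf.] The map $\sigma':I^{\bar q}H_{n-i}(X)\to\HH^i(X;\IS)$ is an isomorphism, and $\IS$ satisfies the axioms. See \cite[Corollary 3.4 and Proposition 3.5]{F07} and \cite[Section 2.2, Theorem 3.6, and Proposition 3.8]{F10}.
\end{description}

\subsection{The sheaf of intersection cochains}

Let $\IC$ be the sheafification of $U\mapsto I_{\bar p}S^*(U)$.

\begin{proposition}\label{P: sigma}
For every open $U$, the map $\sigma:I_{\bar p}H^*(U)\to\HH^*(U;\IC)$ is an isomorphism.
\end{proposition}

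\begin{proof}
Choose an injective resolution $\IC\to\mc L$, and let $K(U)$ be the mapping cone of $I_{\bar p}S^*(U)\to\mc L(U)$. We must show that $K(U)$ is acyclic. The complex of presheaves $K$ is bounded below and has acyclic stalks. It also inherits the following properties from $I_{\bar p}S^*$ and $\mc L$.
\begin{enumerate}
\item[(i)] Its restriction maps are surjective.
\item[(ii)] $K(\bigcup V_\lambda)=\varprojlim K(V_\lambda)$ for every totally ordered family of open sets.
\item[(iii)] $K(V\cup W)$ maps quasi-isomorphically to the kernel of the difference of restrictions $K(V)\oplus K(W)\to K(V\cap W)$.
\end{enumerate}
Indeed, $\mc L$ has these properties because its terms are flabby sheaves. For $I_{\bar p}S^*$ they are dual to the facts that chains include injectively, commute with directed unions, and satisfy (B1). By (i) and (iii), $K$ has Mayer--Vietoris sequences.

Assume inductively that $H^{i-1}(K(V))=0$ for all open $V$, and let $a\in K^i(U)$ be a cocycle. By (ii) and Zorn's lemma, there is a maximal pair $(V,b)$ with $V\subset U$ open, $b\in K^{i-1}(V)$, and $db=a|_V$. Suppose that $x\in U-V$. Since $K_x$ is acyclic, $a$ is exact on some open $W$ with $x\in W\subset U$. As $H^{i-1}(K(V\cap W))=0$, the Mayer--Vietoris sequence shows that $a|_{V\cup W}=db'$ for some $b'$. By induction $b'|_V-b=du$ for some $u\in K^{i-2}(V)$, and by (i) we can extend $u$ to $u'$ on $V\cup W$. Then $(V\cup W,b'-du')$ extends $(V,b)$, which is a contradiction. So $V=U$ and $a$ is exact.
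\end{proof}

\begin{proposition}\label{P: axioms}
The complex $\IC$ satisfies the axioms, and the cocycle $1$ generates $\mc H^0(\IC)|_{U_1}$.
\end{proposition}

\begin{proof}
The complex vanishes in negative degrees, and over the manifold $U_1$ it is the sheaf of ordinary singular cochains. This gives (a) and the last assertion. By (B2) and the Universal Coefficient Theorem, $I_{\bar p}H^i(N)=0$ for $i>\bar q(Z)$, and $I_{\bar p}H^i(N)\to I_{\bar p}H^i(N-Z)$ is an isomorphism for $i\leq\bar q(Z)$. By Proposition \ref{P: sigma}, these statements give (b) and (c).
\end{proof}

Lemma \ref{L: unique} now shows that there is a unique morphism $\OO:\IC\to\IS$ in $D(X)$ that takes $1$ to the local orientation class at each point of $U_1$. It also shows that $\OO$ is an isomorphism.

\section{Sheafification of the cap product}\label{S: cap}

\begin{theorem}\label{T: cap}
There is a morphism $c:\IC\to\IS$ in $D(X)$ with the following two properties.
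\begin{enumerate}
\item[(1)] For $\alpha\in I_{\bar p}H^i(X)$, we have $c\,\sigma(\alpha)=(-1)^{in}\sigma'(\alpha\cap\Gamma)$.
\item[(2)] At each $x\in U_1$, the morphism $c$ takes the germ of $1$ to the local orientation class.
\end{enumerate}
\end{theorem}

\subsection{The construction}

Consider the complexes that occur in \eqref{E: cap} as functions of an open set $U$:
$$T(U)=I^{\bar q}S_*(U)\otimes I^{\bar p}S_*(U),\qquad P(U)=I^QS_*(U\times U),\qquad E(U)=I^{\bar 0}S_*(U).$$
Each of them takes inclusions to injections and commutes with directed unions. If $A$ is one of the three, let $\sh AU$ be the sheaf complex \emph{on $X$} obtained by sheafifying
$$W\longmapsto A(U)/A(U-\overline W).$$
This is the construction that defines $\mc S$, applied only to chains in $U$. Its stalks are
$$\sh AU_x=A(U)/A(U-x),$$
and in particular they vanish for $x\notin U$. Elements of $A(U)$ give global sections of $\sh AU$, and an inclusion $U'\subset U$ induces a map $\sh A{U'}\to\sh AU$.

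Put $\mc E=\sh EX$, and let $\mc E_U\subset\mc E$ be the extension by zero of $\mc E|_U$. The map $\sh EU\to\mc E$ takes values in $\mc E_U$, since its source vanishes off $U$. We thus have maps of sheaf complexes, natural in $U$,
\begin{equation}\label{E: sheaves}
\sh TU\xr{\ \times\ }\sh PU\xl{\ \Delta\ }\sh EU\xr{\ e\ }\mc E_U .
\end{equation}

\begin{lemma}\label{L: qi}
The maps $\times$ and $e$ in \eqref{E: sheaves} are quasi-isomorphisms.
\end{lemma}

\begin{proof}
It suffices to check the stalks at points $x\in U$. For $\times$, apply (B3) to $U$ and to $U-x$, and use the Five Lemma. The stalk of $e$ is the map $I^{\bar 0}S_*(U,U-x)\to I^{\bar 0}S_*(X,X-x)$, to which (B1) applies.
\end{proof}

Fix an injective resolution $\iota:\mc S\to\mc J$. We use $\iota$ to identify $\IS$ with $\mc J[-n]$ in $D(X)$. For a sheaf complex $\mc A$, write $\mc A^\sharp$ for the complex of vector spaces $\Hom^*(\mc A,\mc J)$. Applying $\sharp$ to \eqref{E: sheaves} gives a diagram of complexes of \emph{presheaves} in the variable $U$. They are bounded below, because $\mc J$ is bounded below and the complexes in \eqref{E: sheaves} vanish in positive degrees. We add one arrow at each end.

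\paragraph{The action of cochains.} Let $\alpha\in I_{\bar p}S^i(U)$. The map $1\otimes\alpha:T(U)\to I^{\bar q}S_*(X)$ carries $T(U-\overline W)$ into $I^{\bar q}S_*(X-\overline W)$ for every $W$. So it induces a map $\sh TU\to\mc S$ of degree $i$. Let $s(\alpha)\in\sh TU^\sharp$ be the composite of this map with $\iota$. Then $s$ commutes with restriction to smaller $U$, and it is a chain map because $d(1\otimes\alpha)=1\otimes d\alpha$.

\paragraph{Evaluation on the fundamental cycle.} The cycle $\gamma$ is a global section of $\mc E$ of degree $-n$. Since $(\mc E_U)^\sharp=\Hom^*(\mc E|_U,\mc J|_U)$, we can define
$$\ev:(\mc E_U)^\sharp\to\mc J[-n](U),\qquad\ev(g)=(-1)^{n|g|}g(\gamma|_U).$$
This commutes with restriction. As $\bd\gamma=0$, we have $\ev(dg)=(-1)^{n|g|+n}d\big(g(\gamma|_U)\big)=(-1)^nd\,\ev(g)$. So $\ev$ is a chain map of degree $0$ to the shifted complex.

\medskip

Altogether we have a zig-zag of complexes of presheaves
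\begin{equation}\label{E: zigzag}
I_{\bar p}S^*(U)\xr{\ s\ }\sh TU^\sharp\xl{\ \times^\sharp\ }\sh PU^\sharp\xr{\ \Delta^\sharp\ }\sh EU^\sharp\xl{\ e^\sharp\ }(\mc E_U)^\sharp\xr{\ \ev\ }\mc J[-n](U).
\end{equation}
By Lemma \ref{L: qi} and the injectivity of $\mc J$, both backward arrows are quasi-isomorphisms for every $U$. They therefore sheafify to quasi-isomorphisms. We define
$$c:\IC\to\mc J[-n]\cong\IS$$
to be the morphism in $D(X)$ given by the sheafification of \eqref{E: zigzag}.

\subsection{Proof of Theorem \ref{T: cap}}

Since $\sigma$ is natural, the map $c\,\sigma:I_{\bar p}H^i(U)\to H^{i-n}(\mc J(U))$ is computed by taking cohomology in \eqref{E: zigzag}. Explicitly, write $\sim$ for ``differs by a coboundary from'', and let $\alpha\in I_{\bar p}S^i(U)$ be a cocycle. There are cocycles $f\in\sh PU^\sharp$ and $g\in(\mc E_U)^\sharp$ of degree $i$ with
\begin{equation}\label{E: fg}
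f\circ\times\sim s(\alpha),\qquad g\circ e\sim f\circ\Delta,
\end{equation}
and for any such $f$ and $g$ we have
\begin{equation}\label{E: formula}
c\,\sigma[\alpha]=(-1)^{in}\,[g(\gamma|_U)].
\end{equation}
A cocycle in $\mc A^\sharp$ induces maps on the cohomology of sections and of stalks, and cohomologous cocycles induce the same maps. We apply this to the open sets $X$ and $U_1$.

\paragraph{(1) The case $U=X$.} Here $e$ is the identity, so we may take $g=f\circ\Delta$. With $z$ as in \eqref{E: capdef}, we have in $\mc J(X)$
$$g(\gamma)=f(\Delta\gamma)\sim f(\times(z))\sim s(\alpha)(z)=\iota\big((1\otimes\alpha)z\big).$$
The last term represents $\sigma'([\alpha]\cap\Gamma)$. So \eqref{E: formula} gives (1).

\paragraph{(2) The case $U=U_1$.} Now $T(U_1)$, $P(U_1)$, and $E(U_1)$ are formed from ordinary singular chains. Take $\alpha$ to be the cocycle $1$, that is, the augmentation $\varepsilon$, and let $\pi$ denote projection to the first factor. For spaces $V$ and $V'$, the two natural chain maps
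$$\pi_*\circ\times,\ \ 1\otimes\varepsilon\ :\ S_*(V)\otimes S_*(V')\to S_*(V)$$
agree in degree $0$. By acyclic models they are naturally chain homotopic. By naturality, the homotopy carries $T(U_1-\overline W)$ into $S_*(U_1-\overline W)$, and $\pi_*$ carries $P(U_1-\overline W)$ into the same subcomplex. So both induce maps of sheaves to $\mc S$. It follows that $f=\iota\circ\pi_*$ satisfies the first condition in \eqref{E: fg}. Choose any $g$ that satisfies the second.

Let $x\in U_1$, and let $\omega\in\sh E{U_1}_x=S_*(U_1,U_1-x)$ be a cycle representing the local orientation class. By (B4), the germ $\gamma_x$ is homologous to $e(\omega)$ in $\mc E_x$. Since $\pi\circ\Delta$ is the identity, we have in $\mc J_x$
$$g(\gamma_x)\sim g(e(\omega))\sim f(\Delta\omega)=\iota(\omega).$$
So \eqref{E: formula}, with $i=0$, gives (2).\hfill$\square$

\begin{remark}
The derived category cannot be avoided here. If $X$ is a nonempty closed manifold with $n\geq1$, then no chain map of sheaves $\phi:\IC\to\IS$ has property (2). To see this, recall that the global sections of $\mc S$ are the finite singular chains \cite[Section 3.1]{F07}. The chain $\phi(1)$ would have nonzero germ at every point, so it would contain a nonconstant simplex $\tau$. Choose distinct points $a$ and $b$ in the image of $\tau$, and a $0$-cochain $u$ that is $0$ near $a$ and $1$ near $b$. Then $\phi(u)$ has zero germ at $a$ and $\phi(1-u)$ has zero germ at $b$. So $\tau$ occurs in neither chain, although it occurs in their sum.
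\end{remark}

\section{Classical duality via the sheaf cap product}\label{S: duality}

\begin{proof}[Proof of Theorem \ref{T: main}]
By Theorem \ref{T: cap}(2) and the uniqueness of $\OO$, we have $c=\OO$. So the square commutes by Theorem \ref{T: cap}(1). The maps $\sigma$, $\sigma'$, and $\OO$ are isomorphisms by Proposition \ref{P: sigma}, (B5), and Lemma \ref{L: unique}, respectively. Hence the cap product is an isomorphism too.
\end{proof}

We finish with more general coefficients. Let $R$ be a Dedekind domain. The space $X$ is \emph{locally $(\bar p,R)$-torsion free} if $I^{\bar p}H_{\bar q(Z)}(L;R)$ is torsion free whenever $L$ is a link of a point of a singular stratum $Z$. The condition passes to open subsets. Under this condition (B3) holds over $R$, and the cap product is again given by \eqref{E: capdef}; see \cite[Theorem 6.4.14 and Section 7.2.2]{Book}.

\begin{theorem}\label{T: Dedekind}
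Theorem \ref{T: main} holds with $F$ replaced by a Dedekind domain $R$, provided that $X$ is $R$-oriented and locally $(\bar p,R)$-torsion free.
\end{theorem}

\begin{proof}
The cited sources prove (B1), (B2), (B4), and (B5) over $R$ with no condition on torsion. Apart from (B3), we used that $F$ is a field in two ways.

First, we tensored and dualized inclusions of chain complexes, and we dualized the quasi-isomorphism in (B1). Over $R$, submodules of free modules are projective. So the intersection chain complexes, and the subcomplex in (B1), consist of projective modules. Thus the map in (B1) is a chain homotopy equivalence, and so is its dual. For $V\subset U$, the quotient $I^{\bar p}S_k(U)/I^{\bar p}S_k(V)$ embeds in the free module $S_k(U)/S_k(V)$. So the inclusion $I^{\bar p}S_*(V)\subset I^{\bar p}S_*(U)$ splits in each degree, and likewise for $\bar q$. Hence $T(V)\to T(U)$ is injective, and (i)--(iii) in the proof of Proposition \ref{P: sigma} still hold.

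Second, we used the Universal Coefficient Theorem in Proposition \ref{P: axioms}. Over $R$, its naturality and the Five Lemma still give the isomorphisms for $i\leq\bar q(Z)$, and the vanishing for $i>\bar q(Z)+1$ is unchanged. In the remaining degree,
$$I_{\bar p}H^{\bar q(Z)+1}(N;R)\cong\Ext\big(I^{\bar p}H_{\bar q(Z)}(L;R),R\big).$$
The module $I^{\bar p}H_{\bar q(Z)}(L;R)$ is torsion free by hypothesis, and it is finitely generated because $L$ is compact \cite[Corollary 6.3.40]{Book}. It is therefore projective, and the $\Ext$ module vanishes.

The rest of the proof applies without change to sheaves of $R$-modules.
\end{proof}

\end{document}
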